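\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,enumerate,booktabs}
\usepackage[bookmarks=false]{hyperref}

\newcommand{\ed}{\mathrm{d}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\dist}{dist}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}[section]

\title{Optimal approximation of SDEs on submanifolds\\ over a finite time interval}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The It\^o-jet projection of Armstrong and Brigo replaces a stochastic differential equation (SDE) in $\R^r$ by an SDE on a submanifold $M$. It tracks the metric projection of the original solution with mean square error $O(t^2)$, and its optimality is a statement about the limit $t\to0$. We study the same approximation problem on a fixed interval $[0,T]$.

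Let $n$ be the dimension of $M$ and $m$ the number of driving Brownian motions. We show that the uniform mean square error can be made arbitrarily small for every ambient equation if and only if $n\ge\max(2,m)$. The approximating SDE is smooth, has no additional state variables, and can be taken equal to the It\^o-jet projection near time zero. When the time-integrated Lipschitz constants of its coefficients are limited to $\Lambda$, the least error is $O((\log\Lambda)^2/\Lambda)$. This rate is sharp, logarithms included: for $m=n\ge2$ it is the exact order whenever the projected process is elliptic and does not itself solve an SDE on $M$. For $n\ge2$ and arbitrary $m$ we also give a variational formula for the least time-integrated error. We apply the results to non-linear filtering.
\end{abstract}

\bigskip
{\bf Keywords:} SDEs on submanifolds, It\^o-jet projection, metric projection, strong approximation, lower error bounds, projection filters.

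\bigskip
AMS classification codes: 58J65, 60H10, 60H35, 60G35, 41A25

\section{Introduction}

This paper asks how closely an SDE on an $n$-dimensional submanifold $M\subset\R^r$ can follow a given SDE on $\R^r$ throughout a fixed interval $[0,T]$, when both are driven by the same $m$-dimensional Brownian motion.

Write $X$ for the ambient solution and $\pi$ for the nearest point map onto $M$. No process on $M$ is closer to $X$ than $Z=\pi(X)$. However, $Z$ does not usually solve an SDE on $M$, because its increments depend on the normal displacement $X-Z$. The It\^o-jet projection of Armstrong and Brigo evaluates the coefficients of $Z$ as though this displacement were zero. They prove \cite[Theorem 3]{AB} that it removes the term of order $t$ from the mean square distance to $Z$, and that it minimizes the term of order $t^2$ among the equations which do so at every point of $M$. This result is developed in \cite{ABR}, formulated without It\^o--Taylor series in \cite{ABF}, and reviewed with its applications to filtering in \cite{ABH}. In these works optimality is a small time property. At a fixed positive time the error of the It\^o-jet projection may be comparable to the whole variance of $Z$.

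Several neighbouring theories do treat a finite interval. The effective dynamics of \cite{LLO,LZ,LLS} come with pathwise error bounds, which are small when the discarded variables mix quickly or are weakly coupled to the retained ones. The mimicking theorems of \cite{Gy,BS} reproduce marginal laws but do not track paths. Signature models approximate general adapted processes \cite{CP}, but their dimension grows with the required accuracy. We keep the state space $M$ fixed, measure the error path by path, and assume no separation of scales.

Our main result is stated in Section \ref{sec:problem}. If $n\ge\max(2,m)$, there are smooth time-dependent SDEs on $M$ which follow $Z$ on all of $[0,T]$ as closely as we please, uniformly over a compact set of starting points. In particular the error $O(t^2)$ of \cite{AB} can be replaced by $Ct\min(t,\delta)$, where $\delta>0$ is arbitrary and $C$ does not depend on $\delta$. The condition on the dimensions cannot be weakened. Accuracy is paid for in the Lipschitz constants of the coefficients, and we find the sharp rate at which one is exchanged for the other.

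The reason for the result is that a point of $M$ can play two roles. Its position on a coarse scale can be that of $Z$, while its position on a much finer scale records an approximation to the whole of $X$. The diffusion term reads the Brownian increments and the drift updates the record. Storing the state of a computation in the digits of a point is an old idea, used by Moore \cite{Moore} for smooth dynamical systems. It is also known that diffeomorphisms and flows approximate general maps in $L^p$ in dimension at least two \cite{BG,LiLS}. We need a version of this last fact in which points move only a short distance and the Lipschitz cost is logarithmic in the resolution. It is proved in Section \ref{sec:moving} and used to construct the approximating SDEs in Section \ref{sec:upper}.

Section \ref{sec:lower} contains the lower bounds. The sharp one rests on the observation that an SDE which follows an elliptic process too closely must spread its solution over a whole ball, and so mixes up the records of different values of $X$. Section \ref{sec:examples} gives two examples. In Section \ref{sec:ambient} we allow any number of Brownian motions and measure the distance to $X$ itself, which is the benchmark used for the It\^o-vector projection in \cite{AB}. Section \ref{sec:filter} treats the filtering problem, and Section \ref{sec:conclusions} collects the results and the questions left open.

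\section{The approximation problem}
\label{sec:problem}

Let $M$ be a connected smooth submanifold of $\R^r$ which is closed as a subset, with dimension $1\le n<r$. Let $\Pi_y$ be the orthogonal projection onto $T_yM$. Let $\mathcal U$ be an open neighbourhood of $M$ on which the nearest point map $\pi$ is well defined and smooth. Distances are Euclidean, matrices carry the Hilbert--Schmidt norm, and $\|\cdot\|_p$ is the norm of $L^p(\Prob)$.

Let $W$ be an $m$-dimensional Brownian motion, $m\ge1$, with natural filtration $(\mathcal F_t)$. Fix a non-empty compact set $K\subset M$ and consider
\begin{equation}\label{eq:X}
\ed X_t=a(X_t,t)\,\ed t+b(X_t,t)\,\ed W_t,\qquad X_0=x\in K.
\end{equation}
We assume that $a$ and $b$ are smooth and vanish outside a compact set $K_1$ with $K\subset K_1\subset\mathcal U$. Then $X$ stays in $K_1$, so $Z=\pi(X)$ is always defined. A general smooth equation takes this form after a cutoff, which does not affect it until it leaves a chosen compact subset of $\mathcal U$. It\^o's formula gives
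\begin{equation}\label{eq:Z}
\begin{gathered}
\ed Z_t=\alpha(X_t,t)\,\ed t+\beta(X_t,t)\,\ed W_t,\\
\alpha=(\nabla\pi)a+\tfrac12\sum_{i}\nabla^2\pi(b_i,b_i),\qquad \beta=(\nabla\pi)b,
\end{gathered}
\end{equation}
where the $b_i$ are the columns of $b$.

\begin{definition}
An \emph{admissible SDE} is an It\^o equation, written in ambient coordinates,
\begin{equation}\label{eq:Y}
\ed Y_t=A(Y_t,t)\,\ed t+B(Y_t,t)\,\ed W_t,\qquad Y_0=x,
\end{equation}
such that $A$ and $B$ are smooth on $M\times[0,T]$ and Lipschitz on $M$ uniformly in $t$, and the corresponding Stratonovich coefficients are tangent to $M$. Its \emph{stiffness} is
\[
\int_0^T L_t\,\ed t,\qquad L_t=\Lip A(\cdot,t)+\big(\Lip B(\cdot,t)\big)^2 .
\]
\end{definition}

The stiffness is the exponent in the usual Gronwall bound for the dependence of $Y$ on its initial value. The It\^o-jet projection is the admissible SDE with $A=\alpha|_M$ and $B=\beta|_M$. We wish to understand
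\[
e(\Lambda)=\inf\ \sup_{x\in K}\ \E\sup_{0\le t\le T}|Y_t-Z_t|^2,
\]
where the infimum is over admissible SDEs of stiffness at most $\Lambda$. A single pair $(A,B)$ has to serve for all $x\in K$.

We say that $\alpha$ is \emph{closed at $x$} if, for the solution started at $x$, the process $\alpha(X_t,t)$ agrees $\ed t\otimes\Prob$-almost everywhere with a Borel function of $(Z_t,t)$. The same definition applies to $\beta$. Both are closed precisely when $Z$ itself solves an SDE on $M$ with Borel coefficients.

\begin{theorem}[Optimal approximation on a finite interval]\label{thm:main}
In parts (i)--(iii), $\Lambda$ is sufficiently large and $c,C>0$ do not depend on $\Lambda$.
\begin{enumerate}[(i)]
\item If $n\ge\max(2,m)$, then $e(\Lambda)\le C(\log\Lambda)^2/\Lambda$.
\item Let $m=n$. Suppose that, for some $x\in K$, the matrix $\beta(X_t,t)$ has rank $n$ almost everywhere and at least one of $\alpha,\beta$ is not closed at $x$. Then $e(\Lambda)\ge c(\log\Lambda)^2/\Lambda$.
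\item For any $m$ and $n$, if $\beta$ is not closed at some $x\in K$, then $e(\Lambda)\ge c/\Lambda$.
\item If $n<\max(2,m)$, then for every $M$ and $K$ there are coefficients $a,b$ for which $\inf_\Lambda e(\Lambda)>0$.
\end{enumerate}
\end{theorem}

\begin{corollary}[Improving the It\^o-jet projection]\label{cor:jet}
Let $n\ge\max(2,m)$. There is a constant $C$ with the following property. For every $0<\delta<\min(1,T/2)$ there is an admissible SDE which coincides with the It\^o-jet projection for $t\le\delta$ and satisfies
\[
\E\sup_{s\le t}|Y_s-Z_s|^2\le C\,t\min(t,\delta)\qquad\text{for all }t\in[0,T],\ x\in K .
\]
\end{corollary}

Both statements also hold for the geodesic distance on $M$. Indeed, that distance dominates the Euclidean one, and the two are comparable on the fixed compact set in which our approximations take their values.

\section{Moving points on a manifold}
\label{sec:moving}

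This section is deterministic. Let $K\subset M$ be any compact set and let $K'$ consist of the points of $M$ within distance $1$ of $K$. The letter $C$ denotes constants depending only on $M$ and $K$. They may change from line to line, including when they occur as exponents. A family of points is \emph{$\eta$-separated} if its members are at mutual distance at least $\eta$.

For $c\in K'$ let $\phi_c$ be the local inverse of the map $y\mapsto\Pi_c(y-c)$ from $M$ to $T_cM$. These charts are defined on balls of a fixed radius, cover all points of $M$ within a fixed distance of $c$, and have uniformly bounded derivatives of each order. Moreover
\begin{equation}\label{eq:chart}
\phi_c(0)=c,\qquad \phi_c(v)-\phi_c(v')=v-v'+O\big((|v|+|v'|)\,|v-v'|\big).
\end{equation}

\begin{definition}
A \emph{motion} is a possibly infinite family of piecewise $C^1$ paths $\gamma_i(s)$ in $K'$, with a common parameter interval and common break points, such that
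\[
|\dot\gamma_i(s)|\le L(s),\qquad |\dot\gamma_i(s)-\dot\gamma_j(s)|\le L(s)\,|\gamma_i(s)-\gamma_j(s)|
\]
for a bounded piecewise continuous function $L$. Its \emph{cost} is $\int L\,\ed s$. The cost of a time-dependent vector field $V$ is $\int\Lip V(\cdot,s)\,\ed s$.
\end{definition}

Costs add under concatenation and are unchanged by reversing or rescaling time. Call a time-dependent vector field on $M$ \emph{localized} if it is smooth, vanishes near both ends of its time interval, and vanishes at distance greater than $2$ from $K$.

\begin{lemma}\label{lem:extend}
Given a motion of cost $\lambda$ and $\varepsilon>0$, there is a localized vector field of cost at most $C\lambda$ whose integral curve from $\gamma_i(0)$ stays within $\varepsilon$ of $\gamma_i$, for every $i$.
\end{lemma}

\begin{proof}
Extend the velocities to $y\in\R^r$ one coordinate at a time, by McShane's formula:
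\[
v^l(y,s)=\min\Big(L(s),\ \inf_i\big(\dot\gamma^l_i(s)+L(s)|y-\gamma_i(s)|\big)\Big).
\]
The function $v$ is Borel, being piecewise upper semicontinuous. It satisfies $v(\gamma_i(s),s)=\dot\gamma_i(s)$ and $|v|+\Lip v(\cdot,s)\le CL(s)$. Take a fixed cutoff $\chi$ equal to $1$ on $K'$ and supported within distance $2$ of $K$. The field $\chi(y)\Pi_yv(y,s)$ has cost at most $C\lambda$ and has the $\gamma_i$ as integral curves. Now mollify $v$ in $(y,s)$ and cut it off near the ends of the time interval. The bound on the cost is preserved, and the change in the field can be made arbitrarily small in $L^1_s(L^\infty_y)$. Gronwall's lemma finishes the proof.
\end{proof}

Two families $(p_i)$ and $(q_i)$ will be called \emph{aligned} if
\[
\langle p_i-p_j,\ q_i-q_j\rangle\ge-\tfrac12|p_i-p_j|\,|q_i-q_j|\qquad\text{for all }i,j .
\]
For example, if each $q_i$ is a nearest point to $p_i$ in one fixed set, then the families are aligned. To see this, add $|p_i-q_i|^2\le|p_i-q_j|^2$ to the same inequality with $i$ and $j$ exchanged; the result says that the inner product is non-negative.

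The next lemma is a quantitative form, on $M$, of the absence of collisions in McCann's displacement interpolation \cite{McC}. Related logarithmic Lipschitz bounds for linear interpolation in Euclidean space appear in \cite{TRZM}.

\begin{lemma}\label{lem:aligned}
There is $\rho_1>0$ for which the following holds. Let $(p_i)$, $(q_i)$ be aligned families in $M$, within distance $1/2$ of $K$, with $|p_i-q_i|\le\rho_1$. Suppose that $|q_i-q_j|\le D|p_i-p_j|$ for all $i,j$, where $D\ge2$. Then
\[
\gamma_i(s)=\pi\big((1-s)p_i+sq_i\big),\qquad 0\le s\le1-1/D,
\]
is a motion of cost at most $C\log D$, and
\[
|\gamma_i(s)-q_i|\le2(1-s)|p_i-q_i|,\qquad|\gamma_i(s)-\gamma_j(s)|\ge\tfrac14(1-s)|p_i-p_j|.
\]
If also $|p_i-p_j|\le D|q_i-q_j|$ for all $i,j$, the same is true for $0\le s\le1$.
\end{lemma}

\begin{proof}
Put $\ell_i=(1-s)p_i+sq_i$. The first inequality holds because $|\gamma_i-\ell_i|\le|q_i-\ell_i|$. Write $u=p_i-p_j$, $v=q_i-q_j$ and $w=(1-s)|u|+s|v|$. Alignment gives $|\ell_i-\ell_j|\ge w/2$. We claim that $|\gamma_i-\gamma_j|\ge w/4$.

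If $|u|\ge10\rho_1$, this follows from $|\ell_i-\ell_j|\ge8\rho_1$ and $|\gamma_i-\ell_i|\le\rho_1$. Otherwise the points involved lie in a ball of radius $12\rho_1$ about $p_i$. On that ball
\[
\pi(y)-\pi(y')=\Pi_{p_i}(y-y')+O(\rho_1|y-y'|).
\]
Applying this to the pairs $(p_i,p_j)$, $(q_i,q_j)$ and $(\ell_i,\ell_j)$ gives $\gamma_i-\gamma_j=\ell_i-\ell_j+O(\rho_1w)$. The claim follows if $\rho_1$ is small.

Since $\pi$ is smooth, $|\dot\gamma_i|\le C$ and $|\dot\gamma_i-\dot\gamma_j|\le C(|u|+|v|)$. In both ranges of $s$ considered in the statement,
\[
\frac{|u|+|v|}{w}\le\min\Big(D,\frac1{1-s}\Big)+\min\Big(D,\frac1s\Big).
\]
The right hand side has integral at most $2+2\log D$.
\end{proof}

We can now realize an arbitrary short range map, not necessarily injective, by a flow of logarithmic cost.

\begin{proposition}\label{prop:transport}
Let $n\ge2$. There are $\rho_0,C>0$ for which the following holds whenever $0<\eta\le\rho\le\rho_0$. Let $\mathcal N\subset K$ be $\eta$-separated, and let $f:\mathcal N\to M$ satisfy $|f(p)-p|\le\rho$. For $p\in\mathcal N$ define the cell
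\[
V_p=\{y\in M:\ |y-p|\le\rho,\ \ |y-p|+\eta\le|y-p'|\text{ for all }p'\in\mathcal N\setminus\{p\}\}.
\]
There is a localized vector field of cost at most $C\log(1/\eta)$ such that each integral curve starting in $V_p$ stays within $C\rho$ of $p$ and ends within $\eta$ of $f(p)$.
\end{proposition}

\begin{proof}
The set $\mathcal N$ has at most $\eta^{-C}$ elements. Choosing points one at a time, we can find $q_p\in M$ within $\eta/4$ of $f(p)$ such that the points $p$ and $q_p$ together form an $\eta^C$-separated family. This is possible because, for a large enough exponent, the balls excluded by the previous choices have too little volume to cover a ball of radius $\eta/4$ in $M$. We first construct a motion taking each $p$ to $q_p$.

\emph{Step 1: division into rounds.} Take a maximal $\rho$-separated subset of $K'$. Colour it with a bounded number of colours so that each colour class is $10\rho$-separated. Enlarge the class of colour $k$ to a maximal $10\rho$-separated subset $\mathcal C_k$ of $K'$. Give each $p\in\mathcal N$ the colour of a coloured point $c$ with $|p-c|\le\rho$. If this colour is $k$, then $c$ is the nearest point of $\mathcal C_k$ to both $p$ and $q_p$, since $|q_p-c|\le3\rho$.

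In round $k$ we shall take the particles of colour $k$ to their targets, and return all other particles to the places where they began the round. The configurations $(u_i)$ and $(u_i')$ before and after the round are $\eta^C$-separated. For each $i$, the points $u_i$ and $u_i'$ have a common nearest point $c_i\in\mathcal C_k$, at distance at most $10\rho$.

\emph{Step 2: one round.} Apply Lemma \ref{lem:aligned} to $(u_i)$ and $(c_i)$ with $D=\eta^{-C}$. At cost $C\log(1/\eta)$ we reach an $\eta^C$-separated configuration $(\phi_{c_i}(v_i))$ with $|v_i|\le\rho$. In the same way $(u_i')$ can be moved to $(\phi_{c_i}(v_i'))$. It suffices to join these two configurations.

For each centre $c$ choose orthonormal vectors $e,e'\in T_cM$ such that
\[
|\langle e,v_i-v_j\rangle|\ge\eta^C,\qquad|\langle e',v_i'-v_j'\rangle|\ge\eta^C
\qquad\text{whenever } i\ne j,\ c_i=c_j=c .
\]
This is where we use $n\ge2$. A uniformly random unit vector satisfies $\Prob(|\langle e,v\rangle|\le t|v|)\le Ct$, so a random orthonormal pair works with positive probability once the exponent is large enough. Consider the four configurations whose $i$-th points are the images under $\phi_{c_i}$ of
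\[
v_i,\qquad\langle e,v_i\rangle e,\qquad\langle e',v_i'\rangle e',\qquad v_i' .
\]
All four are $\eta^C$-separated. We check that consecutive ones are aligned. If $c_i=c_j$, the two differences in $T_cM$ make an angle of at most a right angle, and by \eqref{eq:chart} the chart changes this angle by $O(\rho)$. If $c_i\ne c_j$, both differences are within $4\rho$ of $c_i-c_j$, which has length at least $10\rho$, so they make an acute angle. Three applications of the last part of Lemma \ref{lem:aligned}, with $D=\eta^{-C}$, complete the round.

\emph{Step 3: the cells.} We have obtained a motion from $(p)$ to $(q_p)$ of cost $C\log(1/\eta)$ in which no particle moves more than $C\rho$. Apply Lemma \ref{lem:extend} with $\varepsilon=\eta/4$. The flow of the resulting field expands distances by at most $\eta^{-C_0}$, for some constant $C_0$.

It remains to precede this flow by one that brings each $V_p$ within $\eta^{C_0+1}/4$ of $p$. Different cells are at distance at least $\eta$, because the $2$-Lipschitz function $|y-p'|-|y-p|$ is at least $\eta$ on $V_p$ and at most $-\eta$ on $V_{p'}$. The family of all points of all the cells is aligned with the family of their nearest points in $\mathcal N$. Lemma \ref{lem:aligned} with $D=\eta^{-C}$ for a large enough $C$, followed by Lemma \ref{lem:extend}, gives the required flow.
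\end{proof}

\section{Constructing the approximating SDE}
\label{sec:upper}

\subsection{Finite machines}

Put $d=\min(m,n)$. For $\xi\in\R^d$ let $[\xi]_\eta$ be a nearest point of $\eta\mathbb Z^d$, with ties broken by a fixed rule.

\begin{definition}
A \emph{machine} consists of times $0<t_0<t_1<\dots<t_N=T$, a finite set $\mathcal S$, a Borel map $\iota:M\to\mathcal S$, a \emph{display} $z:\mathcal S\to M$, and, for $0\le k<N$,
\begin{itemize}
\item $d\times m$ matrices $Q_k(s)$, $s\in\mathcal S$, with orthonormal rows;
\item update maps $F_k:\mathcal S\times\R^d\to\mathcal S$.
\end{itemize}
Its \emph{run} from $x'\in M$ at precision $\eta$ is
\[
S_0=\iota(x'),\qquad S_{k+1}=F_k\big(S_k,\,[Q_k(S_k)(W_{t_{k+1}}-W_{t_k})]_\eta\big).
\]
\end{definition}

\begin{proposition}\label{prop:machine}
Let $n\ge2$ and let $K\subset M$ be compact. There are $\rho_0,C>0$, depending only on $M,K,m,T$, for which the following holds. Let $0<\eta\le\rho\le\rho_0$, and take a machine with $z(\mathcal S)\subset K$, $|\mathcal S|\le1/\eta$ and $t_{k+1}-t_k\ge\eta$. There is an admissible SDE of stiffness at most $CN\log(1/\eta)$, vanishing near $t=0$ and at distance greater than $3$ from $K$, with this property.

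For every $x\in K$ there is an $\mathcal F_{t_0}$-measurable $x'\in M$ with $|x'-x|\le\eta$ such that the following implication holds with probability at least $1-\eta$. If the run from $x'$ satisfies
\begin{equation}\label{eq:steps}
|z(S_0)-x|\le\rho,\qquad|z(S_{k+1})-z(S_k)|\le\rho\quad(0\le k<N),
\end{equation}
then $|Y_t-x|\le C\rho$ on $[0,t_0]$ and $|Y_t-z(S_k)|\le C\rho$ on each $[t_k,t_{k+1}]$.
\end{proposition}

\begin{proof}
As in the proof of Proposition \ref{prop:transport}, choose points $c(s)\in M$ within $\eta$ of $z(s)$ which are $\eta_1$-separated, where $\eta_1=\eta^C\le\eta^7$. Put
\[
\kappa=\eta_1^2,\qquad\eta_*=\kappa\eta^{10}.
\]
We shall use Proposition \ref{prop:transport} with $(K',\eta_*,4\rho)$ in place of $(K,\eta,\rho)$. Each use costs $C\log(1/\eta)$ and can be carried out by the drift in as short a time as we like. When we prescribe a map $f$ below, it is understood that $f(p)$ is replaced by $p$ if $|f(p)-p|>4\rho$. We shall arrange that
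\begin{equation}\label{eq:induct}
|Y_{t_k}-c(S_k)|\le\eta_*\qquad(0\le k\le N)
\end{equation}
whenever \eqref{eq:steps} holds, outside an event of probability at most $\eta$.

\emph{Step 1: starting.} The initial point need not lie in a cell, so we first perturb it. Take smooth functions $\vartheta^1,\dots,\vartheta^r$ with disjoint, successive supports in $(0,t_0/2)$ and $\int(\vartheta^j)^2\,\ed t=1$. With $\chi$ as in Lemma \ref{lem:extend} and $(e_j)$ the standard basis of $\R^r$, let
\[
\ed Y_t=\kappa\sum_j\vartheta^j(t)\,\chi(Y_t)\,\Pi_{Y_t}e_j\circ\ed W^1_t\qquad(0\le t\le t_0/2).
\]
This contributes a bounded stiffness. With probability at least $1-C\eta^4$ all the running integrals $\int_0^t\vartheta^j\ed W^1$ are bounded by $\eta^{-2}$. Then $Y$ stays within $C\kappa\eta^{-2}$ of $x$, and
\[
Y_{t_0/2}=x+\kappa\Pi_x\zeta+O(\kappa^2\eta^{-4}),
\]
where $\zeta^j=\int\vartheta^j\ed W^1$ defines a standard Gaussian vector in $\R^r$.

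Let $\mathcal N_0$ be a maximal $(\eta/2)$-separated subset of $K'$. Only boundedly many of its points are within $2\eta$ of $x$. For two of them, $p\ne p'$, we have $|\Pi_x(p-p')|\ge\eta/4$ by \eqref{eq:chart}. The affine function $|y-p'|^2-|y-p|^2$, evaluated at $x+\kappa\Pi_x\zeta$, is therefore Gaussian with standard deviation at least $\kappa\eta/2$. With probability at least $1-C\eta^3$ its absolute value exceeds $\kappa\eta^4$ for all such pairs. In that case $Y_{t_0/2}$ belongs to the cell of a point $x'\in\mathcal N_0$ with $|x'-x|\le\eta$. On the exceptional event put $x'=x$.

On $[t_0/2,t_0]$ apply Proposition \ref{prop:transport} to $\mathcal N_0$ with $f(p)=c(\iota(p))$. This gives \eqref{eq:induct} for $k=0$.

\emph{Step 2: reading an increment.} Identify each $T_{c(s)}M$ isometrically with $\R^n$, and regard $\R^d$ as a subspace of $\R^n$. In the chart $\phi_{c(s)}$ define the matrix field
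\[
B_k(v)=\kappa\,\chi_0(v/\eta_1)\,Q_k(s),
\]
where $\chi_0$ is a fixed cutoff equal to $1$ for $|v|\le1/20$ and to $0$ for $|v|\ge1/10$. These fields have disjoint supports as $s$ varies, and we set $B_k=0$ elsewhere. Let $\vartheta_k$ be smooth, with values in $[0,1]$ and support in $(t_k,t_{k+1}-\eta^{16})$, and equal to $1$ on $[t_k,t_{k+1}]$ except on a set of length $2\eta^{16}$. On $[t_k,t_{k+1}-\eta^{16}]$ let
\[
\ed Y_t=\vartheta_k(t)B_k(Y_t)\circ\ed W_t .
\]
The $C^1$ norms of $B_k$ and of its It\^o correction are $O(\kappa/\eta_1)$ and $O(\kappa^2/\eta_1^2)$. So these intervals contribute at most $CT$ to the stiffness in total.

Write $Q=Q_k(S_k)$ and $\xi=Q(W_{t_{k+1}}-W_{t_k})$. Given $\mathcal F_{t_k}$, the coordinates of $\xi$ are centred Gaussians of variance between $\eta$ and $T$. Each of the following fails with probability at most $C\eta^4$:
\begin{enumerate}[(a)]
\item $|Q\int_{t_k}^t\vartheta_k\,\ed W|\le\eta^{-2}$ for all $t\in[t_k,t_{k+1}]$;
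\item $|Q\int_{t_k}^{t_{k+1}}(1-\vartheta_k)\,\ed W|\le\eta^6$;
\item every coordinate of $\xi$ is at distance at least $\eta^5$ from $\eta(\mathbb Z+\frac12)$.
\end{enumerate}
Assume these, and \eqref{eq:induct} at time $t_k$. Then $Y$ stays in the region where the cutoff equals $1$, so the equation has additive noise in the chart. Consequently
\[
y:=Y_{t_{k+1}-\eta^{16}}=\phi_{c(S_k)}(\kappa\xi')\qquad\text{with }|\xi'-\xi|\le2\eta^6 .
\]

\emph{Step 3: updating.} During the last $\eta^{16}$ units of $[t_k,t_{k+1}]$ apply Proposition \ref{prop:transport} with
\[
\begin{gathered}
\mathcal N=\{\phi_{c(s)}(\kappa g):\ s\in\mathcal S,\ g\in\eta\mathbb Z^d,\ |g|\le2\eta^{-2}\},\\
f\big(\phi_{c(s)}(\kappa g)\big)=c(F_k(s,g)).
\end{gathered}
\]
The set $\mathcal N$ is $\kappa\eta$-separated. We must check that $y$ lies in the cell of $p=\phi_{c(S_k)}(\kappa g)$, where $g=[\xi]_\eta$. For any other lattice point $g'$, condition (c) gives $|\xi-g'|^2-|\xi-g|^2\ge2\eta^5|g-g'|$. Hence
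\[
|\xi'-g'|^2-|\xi'-g|^2\ge(2\eta^5-4\eta^6)|g-g'|\ge\eta^6 .
\]
If $|g'|\le2\eta^{-2}$ it follows that $|\xi'-g'|-|\xi'-g|\ge\eta^9$. By \eqref{eq:chart}, the corresponding point $p'\in\mathcal N$ satisfies
\[
|y-p'|-|y-p|\ge\kappa\eta^9-C\kappa^2\eta^{-4}\ge\eta_* .
\]
The points of $\mathcal N$ attached to other states are at distance at least $\eta_1/2$ from $y$. Thus $y\in V_p$. By \eqref{eq:steps} we have $|c(S_{k+1})-p|\le4\rho$, and so \eqref{eq:induct} holds at $t_{k+1}$.

Since $N\le T/\eta$, the exceptional events have total probability at most $C\eta^3\le\eta$. The bounds on $Y$ between the grid times and on the stiffness follow from Proposition \ref{prop:transport}. The coefficients do not depend on $x$. They are smooth because each piece vanishes near the ends of its time interval.
\end{proof}

\subsection{The upper bound}

\begin{proof}[Proof of Theorem \ref{thm:main}(i)]
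Here $d=m$ and we take every $Q_k(s)$ to be the identity. Let $h=T/(N+1)$ be small and put $t_k=(k+1)h$. Fix a compact neighbourhood $K_2\subset\mathcal U$ of $K_1$, and set
\[
\mathcal S=h^2\mathbb Z^r\cap K_2,\qquad z=\pi,\qquad\eta=h^{2r+1}.
\]
Then $|\mathcal S|\le1/\eta$. Let $\iota$ be a nearest point map to $\mathcal S$. Let $F_k(s,g)$ be the result of rounding $s+a(s,t_k)h+b(s,t_k)g$ to $h^2\mathbb Z^r$ if that result belongs to $\mathcal S$, and let it be $s$ otherwise. Apply Proposition \ref{prop:machine} to the compact set $\pi(K_2)$, with $\rho$ a large constant multiple of $\sqrt{h\log(1/h)}$.

Let $\hat X_k$ obey the same recursion as $S_k$, but without the restriction to $\mathcal S$. This is the Euler scheme for \eqref{eq:X} with an adapted perturbation of size at most $Ch^2$ at each step, and with initial error $\|\hat X_0-X_{t_0}\|_2\le C\sqrt h$. The perturbations sum to at most $Ch$. The usual proof of strong convergence by Doob's inequality and Gronwall's lemma \cite[Section 10.2]{KP} therefore gives
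\[
\E\max_k|\hat X_k-X_{t_k}|^2\le Ch .
\]
In particular, with probability at least $1-Ch$ all the $\hat X_k$ lie in $K_2$, and then $S_k=\hat X_k$.

The coefficients of \eqref{eq:X} are bounded. By the exponential martingale inequality, with probability at least $1-Ch$ both $W$ and $X$ oscillate by at most $C\sqrt{h\log(1/h)}$ on every grid interval, including $[0,t_0]$. On these events \eqref{eq:steps} holds. So, outside an event of probability $Ch$,
\[
\sup_t|Y_t-Z_t|\le C\rho+C\max_k|\hat X_k-X_{t_k}| .
\]
On the exceptional event $Y$ and $Z$ remain in a fixed compact set. The mean square error is thus at most $Ch\log(1/h)$, uniformly in $x\in K$. The stiffness is at most $Ch^{-1}\log(1/h)$. Taking $N=\lfloor c\Lambda/\log\Lambda\rfloor$ with $c$ small proves the result.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:jet}]
Use the It\^o-jet projection on $[0,\delta]$. Put $\delta'=\delta+\delta^2$, and on $[\delta,\delta']$ multiply its Stratonovich coefficients by a smooth function of time which equals $1$ near $\delta$ and $0$ near $\delta'$, with values in $[0,1]$. All coefficients so far are bounded independently of $\delta$, so $\E|X_t-Y_t|^2\le Ct$ for $t\le\delta'$. For $t\le\delta$,
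\[
Z_t-Y_t=\int_0^t\big(\alpha(X_s,s)-\alpha(Y_s,s)\big)\ed s+\int_0^t\big(\beta(X_s,s)-\beta(Y_s,s)\big)\ed W_s ,
\]
which gives $\E\sup_{s\le t}|Y_s-Z_s|^2\le Ct^2$. The interval $[\delta,\delta']$ adds at most $C\delta^2$.

On $[\delta',T]$ use the SDE just constructed, for the set of starting points $K_1\cap M$ and with error at most $\delta^2$. It vanishes near $\delta'$, so the pieces join smoothly. Let $\tilde X$ solve \eqref{eq:X} from $\tilde X_{\delta'}=Y_{\delta'}$. The Markov property gives $\E\sup_{t\ge\delta'}|Y_t-\pi(\tilde X_t)|^2\le\delta^2$. Also $\E|X_t-\tilde X_t|^2\le C\delta$. Applying \eqref{eq:Z} to both $X$ and $\tilde X$, we obtain
\[
\E\sup_{\delta'\le s\le t}|\pi(X_s)-\pi(\tilde X_s)|^2\le C\,\E|Z_{\delta'}-Y_{\delta'}|^2+C\delta t\le C\delta t .\qedhere
\]
\end{proof}

\section{Lower bounds}
\label{sec:lower}

\subsection{Choosing a time window}

Fix $x\in K$. Let $\sigma$ be uniform on $[0,T]$ and independent of $W$. Let $X'_\sigma$ be a copy of $X_\sigma$ which is conditionally independent of it given $(\sigma,Z_\sigma)$. Then $\pi(X_\sigma)=\pi(X'_\sigma)$. The coefficient $\beta$ is closed at $x$ if and only if $\beta(X_\sigma,\sigma)=\beta(X'_\sigma,\sigma)$ almost surely, and likewise for $\alpha$.

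We write $\Prob^{s,u,y}$ for the law under which $X$ and $Y$ start from $u$ and $y$ at time $s$. The individual solutions are denoted by $X^{s,u}$ and $Y^{s,y}$. From \eqref{eq:Z}, uniformly in $u\in K_1$,
\begin{equation}\label{eq:onestep}
\big\|\pi(X^{s,u}_{s+H})-\pi(u)-\beta(u,s)(W_{s+H}-W_s)\big\|_2\le CH .
\end{equation}

\begin{lemma}\label{lem:window}
Let $q>0$ and let $\mathcal A\subset[0,T-q]\times K_1\times K_1$ be a Borel set containing $(\sigma,X_\sigma,X'_\sigma)$ with probability at least $q$. There is $C_1$, depending only on $q$ and $T$, with the following property. Take $0<H\le q$, $\varepsilon>0$ and an admissible SDE with stiffness at most $\Lambda$ and $\E\sup_t|Y_t-Z_t|^2\le\varepsilon^2$. Then there are $(s,u,u')\in\mathcal A$ with $\pi(u)=\pi(u')$, and $y,y'\in M$, such that
\begin{align}
\int_s^{s+H}L_t\,\ed t&\le C_1\Lambda H,\label{eq:rega}\\
\E^{s,u,y}\sup_{s\le t\le T}|Y_t-Z_t|^2&\le C_1^2\varepsilon^2,\label{eq:regb}\\
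\Prob^{s,u,y}\big(|Y_{s+H}-Z_{s+H}|\ge C_1\varepsilon\big)&\le C_1H,\label{eq:regc}
\end{align}
and the same inequalities hold for $(s,u',y')$.
\end{lemma}

\begin{proof}
We bound the probability that $\sigma\le T-H$ and one of the inequalities fails at $(\sigma,X_\sigma,Y_\sigma)$. By Markov's inequality and the Markov property, \eqref{eq:rega} and \eqref{eq:regb} contribute at most $1/(C_1T)$ and $C_1^{-2}$.

For \eqref{eq:regc}, let $\tau$ be the first time that $|Y_t-Z_t|\ge C_1\varepsilon$. Then $\Prob(\tau\le T)\le C_1^{-2}$. If $f(s,u,y)$ is the left hand side of \eqref{eq:regc}, then
\[
\E\big[1_{\{\sigma<\tau,\ \sigma\le T-H\}}f(\sigma,X_\sigma,Y_\sigma)\big]\le\Prob(\sigma<\tau\le\sigma+H)\le H/T .
\]
So \eqref{eq:regc} contributes at most $C_1^{-2}+1/(C_1T)$. Choose $C_1$ to make the total less than $q/2$. Now take two copies of $(X_\sigma,Y_\sigma)$ which are conditionally independent given $(\sigma,Z_\sigma)$. With positive probability they meet all the requirements.
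\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}(iii)]
For some $q>0$ the lemma applies to the set $\mathcal A$ on which $s\le T-q$ and $|\beta(u,s)-\beta(u',s)|\ge q$. Take $H=1/\Lambda$. By \eqref{eq:regb} at $t=s$ we have $|y-y'|\le2C_1\varepsilon$. By \eqref{eq:rega} and Gronwall's lemma,
\[
\|Y^{s,y}_{s+H}-Y^{s,y'}_{s+H}\|_2\le2C_1e^{C_1}\varepsilon .
\]
On the other hand, \eqref{eq:onestep} gives $\|\pi(X^{s,u}_{s+H})-\pi(X^{s,u'}_{s+H})\|_2\ge q\sqrt H-CH$. The triangle inequality and \eqref{eq:regb} now show that $\varepsilon\ge c\sqrt H$.
\end{proof}

\subsection{The sharp bound in the elliptic case}

Assume the hypotheses of Theorem \ref{thm:main}(ii), and define
\[
\Delta(s,u,u')=\Big\|\sup_{s\le t\le T}|\pi(X^{s,u}_t)-\pi(X^{s,u'}_t)|\Big\|_2 .
\]
If $s<T$ and $\Delta(s,u,u')=0$, then the two It\^o processes have the same continuous coefficients, so $\alpha(u,s)=\alpha(u',s)$ and $\beta(u,s)=\beta(u',s)$. Thus $\Delta(\sigma,X_\sigma,X'_\sigma)>0$ with positive probability. For some $q>0$, Lemma \ref{lem:window} therefore applies to the set $\mathcal A$ on which $s\le T-q$, $\Delta(s,u,u')\ge q$, and the least singular values of $\beta(u,s)$ and $\beta(u',s)$ are at least $q$.

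Let $\theta>0$ be a small constant to be chosen, and put
\begin{equation}\label{eq:param}
R^2=\theta\log\Lambda,\qquad H=\frac{R^2}\Lambda,\qquad\varepsilon=\frac{qR\sqrt H}{8C_1}=\frac{q\theta}{8C_1}\,\frac{\log\Lambda}{\sqrt\Lambda}.
\end{equation}
Suppose, for a contradiction, that an admissible SDE of stiffness at most $\Lambda$ has error at most $\varepsilon^2$. Take $s,u,u',y,y'$ from Lemma \ref{lem:window} and write $z=\pi(u)=\pi(u')$. In this subsection constants $C$ do not depend on $\theta$, on $\Lambda$ or on the admissible SDE. We take $\Lambda$ so large that $R\ge1$, which allows us to absorb constants and powers of $R$ into $e^{CR^2}=\Lambda^{C\theta}$.

\begin{lemma}\label{lem:spread}
Let $\mathcal B$ be the ball of radius $qR/2$ about the origin of $T_zM$. Let $G\subset M$ be a Borel set such that
\[
\hat G=\{v\in\mathcal B:\phi_z(\sqrt H\,v)\in G\}
\]
has at least half the volume of $\mathcal B$. If $\theta$ is small enough and $\Lambda$ is then large enough, we have $\Prob(Y^{s,y}_{s+H}\in G)\ge e^{-CR^2}$. The same holds with $y'$ in place of $y$.
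\end{lemma}

\begin{proof}
Write $Y=Y^{s,y}$, $\beta=\beta(u,s)$ and $\xi=(W_{s+H}-W_s)/\sqrt H$, and omit the time argument of $B$. For $w\in\R^n$ with $|w|\le R$, let $Y^w$ be the solution from $(s,y)$ driven by $W_t+(t-s)w/\sqrt H$ on $[s,s+H]$. Put
\[
F(w)=(Y^w_{s+H}-z)/\sqrt H .
\]
The Cameron--Martin density $\exp(\langle w,\xi\rangle-|w|^2/2)$ has $L^2$ norm $e^{|w|^2/2}$. Hence, for every non-negative functional $\Gamma$,
\begin{equation}\label{eq:CM}
\E\,\Gamma(Y^w,\xi+w)\le e^{R^2/2}\,\|\Gamma(Y,\xi)\|_2 .
\end{equation}

\emph{Step 1: regularity of $F$.} We have no assumption on the size of $B$, so we begin by estimating it. Let $\tilde Y$ be an independent copy of $Y$ and let $U=Y-\tilde Y$. By It\^o's formula,
\[
\frac{\ed}{\ed t}\|U_t\|_2^2\ge-2L_t\|U_t\|_2^2+2\|B(Y_t)\|_2^2 .
\]
By \eqref{eq:regb} and \eqref{eq:onestep}, $\|U_{s+H}\|_2\le2\|Y_{s+H}-z\|_2\le CR\sqrt H$. Since $\int_s^{s+H}L_t\,\ed t\le C_1R^2$, we obtain
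\begin{equation}\label{eq:B2}
\int_s^{s+H}\|B(Y_t)\|_2^2\,\ed t\le e^{CR^2}H .
\end{equation}

For $p\ge2$ and any process with $\ed V=f\,\ed t+g\,\ed W$ and finite $p$-th moments, It\^o's formula and H\"older's inequality give
\begin{equation}\label{eq:Lp}
\frac{\ed}{\ed t}\|V\|_p^2\le2\|V\|_p\|f\|_p+(p-1)\|g\|_p^2 .
\end{equation}
Take $p=4n$. Jensen's inequality shows that
\[
\|B(Y_t)\|_{2p}\le\|B(Y_t)\|_2+\sqrt{L_t}\,\|U_t\|_{2p}.
\]
So \eqref{eq:Lp}, with exponent $2p$, yields $\frac{\ed}{\ed t}\|U_t\|_{2p}^2\le CL_t\|U_t\|_{2p}^2+C\|B(Y_t)\|_2^2$. By Gronwall's lemma $\|U_t\|_{2p}^2\le e^{CR^2}H$. It follows that \eqref{eq:B2} also holds for the $L^{2p}$ norm. By \eqref{eq:CM},
\[
\int_s^{s+H}\|B(Y^w_t)\|_p^2\,\ed t\le e^{CR^2}H\qquad(|w|\le R).
\]

Now let $V=Y^w-Y^{w'}$. Its diffusion coefficient is bounded by $\sqrt{L_t}|V|$ and its drift by
\[
\big(L_t+R\sqrt{L_t/H}\big)|V|+|B(Y^{w'})|\,|w-w'|/\sqrt H .
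\]
Thus \eqref{eq:Lp} gives
\[
\frac{\ed}{\ed t}\|V\|_p^2\le C\big(L_t+R^2/H\big)\|V\|_p^2+\|B(Y_t^{w'})\|_p^2\,|w-w'|^2,
\]
and therefore
\begin{equation}\label{eq:Flip}
\|F(w)-F(w')\|_p\le e^{CR^2}|w-w'| .
\end{equation}
Solutions of SDEs with smooth Lipschitz coefficients depend smoothly on parameters \cite[Chapter 4]{Ku}, so we may take $F$ to be $C^1$. By Fatou's lemma $\|\nabla F(w)\|_p\le e^{CR^2}$. Since $1-n/p>1/2$, Kolmogorov's criterion shows that the $\frac12$-H\"older seminorm of $F$ on $\{|w|\le R\}$ has expectation at most $e^{CR^2}$.

\emph{Step 2: $F$ covers a ball.} By \eqref{eq:regc}, \eqref{eq:param} and \eqref{eq:onestep},
\[
\Prob\big(|F(0)-\beta\xi|>qR/4\big)\le CH .
\]
Hence, by \eqref{eq:CM}, the inequality $|F(w)-\beta(\xi+w)|\le qR/4$ fails with probability at most $e^{CR^2}H^{1/2}$ for each $w$. By Fubini's theorem and Markov's inequality there is, for large $\Lambda$, an event $\Omega_0$ of probability at least $1/2$ on which
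\begin{itemize}
\item the set of $w$ where this inequality fails has volume at most $e^{CR^2}H^{1/2}$;
\item the $\frac12$-H\"older seminorm of $F(w)-\beta w$ is at most $e^{CR^2}$;
\item $|\beta\xi|\le qR/8$.
\end{itemize}
On $\Omega_0$ every $w$ is within $e^{CR^2}H^{1/(2n)}$ of a point where the inequality holds. Consequently
\begin{equation}\label{eq:close}
\sup_{|w|\le R}|F(w)-\beta w|\le\frac{3qR}8+e^{CR^2}H^{1/(4n)}\le\frac{qR}2 ,
\end{equation}
provided $C\theta<1/(4n)$ and $\Lambda$ is large.

The map $\beta:\R^n\to T_zM$ has an inverse of operator norm at most $1/q$. For $v\in\mathcal B$, \eqref{eq:close} shows that
\[
w\mapsto\beta^{-1}\big(v+\beta w-\Pi_zF(w)\big)
\]
maps the closed ball of radius $R$ into itself. By Brouwer's theorem there is a $w$ with $\Pi_zF(w)=v$. The point $Y^w_{s+H}\in M$ is within $CR\sqrt H$ of $z$, so for large $\Lambda$ it equals $\phi_z(\sqrt H\,v)$.

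\emph{Step 3: conclusion.} On $\Omega_0$ the area formula for $\Pi_zF$ gives
\[
\operatorname{vol}(\hat G)\le\int_{|w|\le R}1_G(Y^w_{s+H})\,|\nabla F(w)|^n\,\ed w .
\]
Take expectations, and use the Cauchy--Schwarz inequality, the bound on $\nabla F$ and \eqref{eq:CM}. We find that
\[
\tfrac12\operatorname{vol}(\hat G)\le e^{CR^2}\,\Prob(Y_{s+H}\in G)^{1/4}.
\]
The left hand side is bounded below by a positive constant.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}(ii)]
For $v\in M$ define
\[
\Psi(v)=\Big\|\sup_{s+H\le t\le T}|Y^{s+H,v}_t-\pi(X^{s+H,u}_t)|\Big\|_2 ,
\]
and define $\Psi'$ in the same way from $u'$. Changing the starting time of \eqref{eq:X} by $H$ changes its solution by $O(\sqrt H)$ in this norm. Hence, for large $\Lambda$,
\[
\Psi(v)+\Psi'(v)\ge\Delta(s+H,u,u')\ge\Delta(s,u,u')-C\sqrt H\ge q/2 .
\]
So the sets $\{\Psi\ge q/4\}$ and $\{\Psi'\ge q/4\}$ cover $M$, and Lemma \ref{lem:spread} applies to at least one of them. By symmetry we may suppose it is the first. Then
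\[
\E\,\Psi(Y^{s,y}_{s+H})^2\ge e^{-CR^2}=\Lambda^{-C\theta}.
\]
On the other hand, replacing $u$ by $u_1\in K_1$ in the definition of $\Psi$ changes its value by at most $C|u-u_1|$. Take $u_1=X^{s,u}_{s+H}$, and use the Markov property and \eqref{eq:regb}. This gives
\[
\E\,\Psi(Y^{s,y}_{s+H})^2\le2C_1^2\varepsilon^2+CH\le CR^2H=C\theta^2(\log\Lambda)^2/\Lambda .
\]
If $\theta$ is small, these inequalities contradict each other for all large $\Lambda$. Hence $e(\Lambda)\ge\varepsilon^2$, with $\varepsilon$ given by \eqref{eq:param}.
\end{proof}

\subsection{The condition on the dimensions}

\begin{proof}[Proof of Theorem \ref{thm:main}(iv)]
Choose local coordinates $(z,\nu)\in\R^n\times\R^{r-n}$ on $\mathcal U$, centred at a point $x\in K$, in which $\pi(z,\nu)=(z,0)$. We specify \eqref{eq:X} near the origin and cut it off further away. Coordinates which are not mentioned stay constant. In each case we suppose that the errors of some sequence of admissible SDEs tend to zero.

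If $n=1$, take $\ed z=\nu^1\ed t$ and $\ed\nu^1=\ed W^1$. Let $W'$ be a Brownian motion which is independent of $W$ up to time $T/2$ and has the same increments afterwards. Primes denote solutions driven by $W'$. By pathwise uniqueness, if $Y$ and $Y'$ meet after time $T/2$ then they stay together.

Choose a small continuous function $f$, zero at $0$ and constant on $[T/2,T]$, with $\int_0^{T/2}f<0<\int_0^Tf$. With positive probability $W^1$ is uniformly close to $0$ and $W'^1$ to $f$. Then $X$ and $X'$ stay near the origin, while $z'-z$ is negative at $T/2$ and positive at $T$. Sufficiently accurate approximations $Y,Y'$ would therefore meet and separate again with positive probability, which is a contradiction.

If $m>n$, take
\[
\ed z^1=\nu^1\,\ed t+\ed W^1,\qquad\ed z^i=\ed W^i\quad(2\le i\le n),\qquad\ed\nu^1=\ed W^{n+1}.
\]
Let $g$ be smooth and compactly supported on $M$. By the Clark--Ocone formula \cite{Nu}, the integrand at time $s<t$ in the martingale representation of $g(Y_t)$ is
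\[
\E[\nabla g(Y_t)J_{s,t}\mid\mathcal F_s]\,B(Y_s,s),
\]
where $J_{s,t}$ is the derivative of the flow. It lies in the row space of $B(Y_s,s)$, which has dimension at most $n$. So the integrands of any $n+1$ such random variables are linearly dependent almost everywhere. By the It\^o isometry this property passes to $L^2$ limits, and hence to the variables $g(Z_t)$.

Choose $g_i$ equal to $z^i$ near the origin. As a function of the starting point near the origin, $\E g_i(Z_t)=z^i+t\delta_{i1}\nu^1+O(t^2)$ in $C^1$. The integrand of $g_i(Z_t)$ is continuous in $s$, and at $s=0$ it equals $e_i+t\delta_{i1}e_{n+1}+O(t^2)$. For small $t$ the integrands of $g_1(Z_t),\dots,g_n(Z_t)$ and $g_1(Z_{2t})$ are thus linearly independent at $s=0$. They remain so on a random interval of positive length, which is a contradiction.
\end{proof}

\section{Two examples}
\label{sec:examples}

Each of the rates in Theorem \ref{thm:main} is attained. In both examples $K=\{x\}$, and the solution stays in a compact subset of $\mathcal U$, away from which the coefficients may be cut off.

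\begin{example}[A circle seen edge on]
Let $M$ be the plane $x^3=0$ in $\R^3$, let $m=1$, and let $X_t=(\cos W_t,0,\sin W_t)$. This solves
\[
\ed X^1=-\tfrac12X^1\ed t-X^3\ed W,\qquad\ed X^2=0,\qquad\ed X^3=-\tfrac12X^3\ed t+X^1\ed W .
\]
The It\^o-jet projection has no noise. Its solution is $(e^{-t/2},0,0)$ and its mean square error at time $t$ is $\frac12(1-e^{-t})^2$, the whole variance of $Z_t$. For $0<\varepsilon\le1$ consider instead
\[
\ed Y^1=-\tfrac12Y^1\ed t-\varepsilon^{-1}Y^2\ed W,\qquad\ed Y^2=-\tfrac12Y^2\ed t+\varepsilon Y^1\ed W .
\]
The solution is $(\cos W_t,\varepsilon\sin W_t,0)$, which is always within $\varepsilon$ of $Z_t$. The stiffness is $T(\frac12+\varepsilon^{-2})$. By symmetry $\sin W_t$ is not a function of $\cos W_t$, so $\beta$ is not closed. Part (iii) shows that $e(\Lambda)$ has exact order $1/\Lambda$.
\end{example}

\begin{example}[A double cover of a torus]
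Let $m=n\ge2$ and $M=(S^1)^n\times\{0\}\subset\mathbb C^{n+1}$. Let
\[
X_t=\big(e^{2iW^1_t},e^{i\varphi^2_t},\dots,e^{i\varphi^n_t},e^{iW^1_t}\big),\qquad\varphi^j_t=\int_0^t(2+\cos W^1_s)\,\ed W^j_s .
\]
The metric projection sets the last coordinate to zero, and $\beta$ has rank $n$. The process $X$ is an elliptic diffusion on a connected double cover of $M$, so it has a positive density there for $t>0$. Given $Z_t$, both signs of $\cos W^1_t$ have positive probability, and so $\beta$ is not closed. Parts (i) and (ii) show that $e(\Lambda)$ has exact order $(\log\Lambda)^2/\Lambda$, although the projection discards only one bit.
\end{example}

\section{Any number of Brownian motions}
\label{sec:ambient}

When $m>n$, an SDE on $M$ sees only $n$ linear combinations of the noise at each instant. We now show that for $n\ge2$ this is its only limitation, if the error is integrated in time.

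Recall that $d=\min(m,n)$. An \emph{observation scheme} consists of times $0=s_0<\dots<s_l=T$ and Borel maps $O_k$ from $(\R^d)^k$ to the orthogonal $m\times m$ matrices. Its observations are defined recursively: $\xi_k$ consists of the first $d$ coordinates of
\[
O_k(\xi_0,\dots,\xi_{k-1})(W_{s_{k+1}}-W_{s_k}).
\]
For $s_k\le t<s_{k+1}$ let $\mathcal G_t$ be the $\sigma$-field generated by $\xi_0,\dots,\xi_{k-1}$.

\begin{theorem}[The least integrated error]\label{thm:ambient}
Let $n\ge2$ and $x\in M$. Let $X$ be any $(\mathcal F_t)$-progressively measurable process in $\R^r$ with $\E\int_0^T|X_t|^2\ed t<\infty$. Then
\[
\inf_Y\ \E\int_0^T|X_t-Y_t|^2\,\ed t=\inf\ \E\int_0^T\big(|X_t-\bar X_t|^2+\dist(\bar X_t,M)^2\big)\,\ed t .
\]
The first infimum is over admissible SDEs started at $x$, the second is over observation schemes, and $\bar X_t=\E[X_t\mid\mathcal G_t]$. If $m\le n$, both sides equal $\E\int_0^T\dist(X_t,M)^2\,\ed t$.
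\end{theorem}

\begin{proof}
Call $U$ an \emph{estimator} if it is a square integrable $M$-valued process which, for some observation scheme, has the form $U_t=u_k(\xi_0,\dots,\xi_{k-1},t)$ on $[s_k,s_{k+1})$ with $u_k$ Borel. Then
\[
\E|X_t-U_t|^2=\E|X_t-\bar X_t|^2+\E|\bar X_t-U_t|^2 .
\]
The best estimator for a given scheme is thus a measurably chosen nearest point of $M$ to $\bar X_t$. So it suffices to show that estimators and solutions of admissible SDEs have the same closure in $L^2(\ed t\otimes\Prob)$.

Given an admissible SDE, consider the scheme $\hat Y_0=x$,
\[
\hat Y_{k+1}=\hat Y_k+A(U_k,s_k)(s_{k+1}-s_k)+B(U_k,s_k)(W_{s_{k+1}}-W_{s_k}),
\]
where $U_k$ is a Borel choice of nearest point of $M$ to $\hat Y_k$. We have $|U_k-Y_{s_k}|\le2|\hat Y_k-Y_{s_k}|$. The Gronwall argument for the Euler scheme therefore shows that the step process $U$ converges to $Y$ as the mesh tends to zero. The matrix $B(U_k,s_k)$ has rank at most $d$. Choosing $O_k$ measurably so that the span of its first $d$ rows contains the row space of this matrix exhibits $U$ as an estimator.

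Conversely, let $U$ be an estimator. We first reduce to the case in which $O_k$ and $u_k$ are constant on the cells of finite partitions of their domains into boxes. Let $\tilde W$ be obtained by multiplying the increments of $W$ on $[s_k,s_{k+1}]$ by $O_k$. It is a Brownian motion, and the $\xi_k$ are increments of its first $d$ coordinates. So $W=\Phi(\tilde W)$ for a measure preserving bijection $\Phi$ of Wiener space. Regarding $U$ as a functional of $W$, we have $U\circ\Phi=u$, where $u$ is the functional of $\tilde W$ defined by the $u_k$.

Choose functions $O^j_k$ and $u^j_k$ of the special form, with values in the orthogonal matrices and in $M$, converging to $O_k$ and $u_k$ in $L^2$ for the Gaussian law of the observations and Lebesgue measure in $t$. The associated bijections $\Phi^j$ converge to $\Phi$ in probability. The associated estimators satisfy $U^j\circ\Phi^j=u^j$, and so
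\[
\|U^j-U\|=\|u^j-U\circ\Phi^j\|\le\|u^j-u\|+\|U\circ\Phi-U\circ\Phi^j\| .
\]
The last term tends to zero, as one sees by approximating $U$ with bounded continuous functionals and using preservation of the measure. This completes the reduction.

Now $U$ takes finitely many values and can jump only at finitely many fixed times. Join these values and $x$ to each other by paths in a compact set $K\subset M$. Fix a small $\rho$, and take a fine grid $t_0<\dots<t_N$ containing the jump times and $s_1,\dots,s_l$, with $t_0$ small. We use a machine which stores the step number and all its readings, to a finite precision and within a finite range. It adds the readings made in $[s_k,s_{k+1}]$ to estimate $\xi_k$, and it reads through the first $d$ rows of $O_k$, evaluated at its earlier estimates. The boundaries of the boxes have Gaussian measure zero. By induction on $k$, the machine therefore identifies all the correct boxes with probability as close to one as we like.

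The display starts at $x$. Initially, and whenever the computed value of $U$ changes, it travels along the chosen path to that value in steps of size at most $\rho$. If the grid is fine, these journeys do not overlap and their total duration is small. Finally take $\eta$ small and apply Proposition \ref{prop:machine}. The resulting $Y$ stays in a fixed compact set, and $|Y-U|\le C\rho$ outside a set of arbitrarily small $\ed t\otimes\Prob$ measure. Since $\rho$ was arbitrary, the closures agree.

If $m\le n$, take every $O_k$ to be the identity and use dyadic partitions. The $\sigma$-fields $\mathcal G_t$ increase to $\mathcal F_t$, so $\bar X\to X$ in $L^2$ by martingale convergence. This proves the last assertion.
\end{proof}

\section{Application to non-linear filtering}
\label{sec:filter}

Suppose that a signal $S$ is observed through an $m$-dimensional process $\mathcal Y$ with
\[
\ed\mathcal Y_t=h(S_t)\,\ed t+\ed V_t,\qquad\mathcal Y_0=0 .
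\]
Here $V$ is a Brownian motion independent of $S$, and $\int_0^T|h(S_t)|^2\ed t<\infty$ almost surely. We assume that the conditional law of $S_t$ has a density $p_t$, and that $\sqrt{p_t}$ is a progressively measurable $L^2$-valued functional of the observations. Let $p(\cdot,\theta)$, $\theta\in\R^n$, be a family of densities which is continuous for the Hellinger distance $d_H$. The projection filters of \cite{AB,ABH} have the form
\begin{equation}\label{eq:filter}
\ed\theta_t=A(\theta_t,t)\,\ed t+B(\theta_t,t)\,\ed\mathcal Y_t .
\end{equation}

\begin{corollary}[Filters approach the best fit]\label{cor:filter}
If $n\ge\max(2,m)$, then for any initial value $\theta_0$,
\[
\inf\ \E\int_0^Td_H\big(p_t,p(\cdot,\theta_t)\big)^2\,\ed t=\E\int_0^T\inf_{\theta}d_H\big(p_t,p(\cdot,\theta)\big)^2\,\ed t ,
\]
where the first infimum is over filters \eqref{eq:filter} with smooth coefficients which are Lipschitz in $\theta$.
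\end{corollary}

\begin{proof}
Let $\theta^*_t$ be the first minimizer of $d_H(p_t,p(\cdot,\theta))$ among the first $J$ points of a dense sequence in $\R^n$. Its error tends to the right hand side as $J\to\infty$. It is a bounded progressively measurable functional of the observation path. By Theorem \ref{thm:ambient}, with $M=\R^n\times\{0\}$, it is a limit in measure of solutions of \eqref{eq:filter} under Wiener measure. Conditioning on $S$ and using the Cameron--Martin theorem shows that the law of $\mathcal Y$ is absolutely continuous with respect to Wiener measure. So the convergence persists under that law. As $d_H$ is bounded and the family is continuous, the errors converge too. The reverse inequality is immediate.
\end{proof}

For a scalar signal and scalar observations this applies to the Gaussian family, parametrized by its mean and the logarithm of its variance. The cubic sensor has no exact finite dimensional filter in the sense of \cite{HMS}. Nevertheless, a smooth equation in these two parameters alone comes arbitrarily close to the error obtained by computing $p_t$ and fitting the best Gaussian at each time.

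\section{Conclusions}
\label{sec:conclusions}

On a finite interval, what an SDE on $M$ can achieve is governed by the dimensions $n$ and $m$, as shown in Table \ref{tab:summary}.

\begin{table}[htbp]
\centering
\begin{tabular}{p{25mm}p{85mm}}\toprule
Dimensions & Least error \\ \midrule
$m=n\ge2$ & $O((\log\Lambda)^2/\Lambda)$, and of exactly this order whenever $Z$ is elliptic and does not solve an SDE on $M$.\\ \addlinespace
$m<n$ & $O((\log\Lambda)^2/\Lambda)$, and at least $c/\Lambda$ if $\beta$ is not closed. The order $1/\Lambda$ occurs.\\ \addlinespace
$m>n\ge2$ & May be bounded away from zero. The least integrated error is given by Theorem \ref{thm:ambient}.\\ \addlinespace
$n=1$ & May be bounded away from zero.\\ \bottomrule
\end{tabular}
\caption{Approximation of $Z=\pi(X)$ on $[0,T]$ by SDEs on $M$}
\label{tab:summary}
\end{table}

When $m<n$ and $\beta$ is not closed we have found the power of $\Lambda$, but not the power of the logarithm for a given equation. We have not determined the least error when $M$ is a curve.

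The equations we construct are designed for a given initial time, whereas the small time optimality of the It\^o-jet projection holds from every initial time. Their drifts encode a discretization of the ambient equation and are very large on short intervals, so we do not claim that they are cheap to compute. They show that, when $n\ge\max(2,m)$, the dimension of $M$ places no limit on the accuracy with which $\pi(X)$ can be tracked, and the lower bounds show how much stiffness that accuracy requires.

\end{document}
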